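\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bzero}{\boldsymbol{0}}
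\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bLambda}{\boldsymbol{\Lambda}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\type}{type}

\title{Deterministic Representations of Multipartite Matroids and Applications in Ideal Secret Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matroid is $m$-partite if its $n$ elements fall into $m$ classes of interchangeable elements. Such a matroid is representable if and only if the ranks of the unions of its classes are realized by $m$ subspaces. Farr\`as, Mart\'i-Farr\'e and Padr\'o asked whether a representation can be computed efficiently from these subspaces. Deterministic polynomial-time algorithms were known for special families, such as bipartite, hierarchical and compartmented matroids.
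We give a deterministic algorithm that works for every arrangement of subspaces. Over a fixed finite field $\F_{q_0}$, its running time is polynomial in $n$ and in the number $T$ of ways in which a basis can be distributed among the classes. For rank $k$ we have $T\leq(k+1)^{m-1}$, so this answers the question for every fixed $m$. The output field has at most $(q_0\max\{n,T\})^{k^2}$ elements. For subspaces defined over the rationals, we also obtain representations over prime fields.
As applications, we construct ideal multipartite secret sharing schemes in time polynomial in the size of their description, and maximally recoverable codes for every topology with a bounded number of possibly overlapping local groups.
\end{abstract}

\section{Introduction}

An ideal linear secret sharing scheme is a matrix in which prescribed sets of columns are linearly independent and the other sets are dependent, that is, a representation of a matroid \cite{brickell1989,brickell1991}. The same is true of a parity-check matrix of a maximally recoverable code \cite{gopalan2014}. In both settings there are often many columns but only a few kinds of them. The players of a scheme belong to a few departments or levels, and the symbols of a code belong to a few local groups.

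This situation is modeled by a matroid $\cM$ whose ground set is partitioned into parts $E_1,\dots,E_m$, in such a way that the independence of a set $X$ depends only on the numbers $|X\cap E_1|,\dots,|X\cap E_m|$. Such a matroid is called \emph{$m$-partite}, or \emph{$m$-uniform}. For $m=1$ these are the uniform matroids, which are represented by Reed--Solomon codes. For general $m$, Farr\`as, Mart\'i-Farr\'e and Padr\'o reduced representability to a question about $m$ subspaces.

\begin{theorem}[Representability of Multipartite Matroids {\cite[Theorem 6.1]{farras2012}}]
\label{thm:fmp}
Let $\cM$ be an $m$-partite matroid of rank $k$. There is an integer $q(\cM)$ such that the following holds for every field $\F$ with at least $q(\cM)$ elements. The matroid $\cM$ is representable over $\F$ if and only if there are subspaces $V_1,\dots,V_m\subseteq\F^k$ with
\begin{align}
\label{eq:polymatroid}
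\dim\sum_{i\in I}V_i=\rank_{\cM}\Big(\bigcup_{i\in I}E_i\Big)\ ,\quad\forall I\subseteq\{1,\dots,m\}\ .
\end{align}
\end{theorem}

The representation is obtained by assigning to the elements of $E_i$ vectors in general position in $V_i$. Random vectors over a large field succeed with high probability. However, the obvious way to check the outcome is to inspect all bases, and their number can be exponential in $n=\sum_i|E_i|$ already for $m=2$. This leads to the following problem.

\begin{problem}[{\cite[Open Problem 6.9]{farras2012}, \cite[Section VII]{farras2014}}]
\label{prob:main}
Find an efficient deterministic algorithm that computes a representation of a multipartite matroid from subspaces that satisfy \eqref{eq:polymatroid}.
\end{problem}

Here ``efficient'' means that the running time and the number of bits of a field element are polynomial in $n$, and the case of interest is that of a few large parts. Padr\'o \cite[Section 2.4]{padro2023} traces earlier forms of the problem to \cite{brickell1989,tassa2007,tassa2009} and records it as open.

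\subsection{Related Work on Multipartite Secret Sharing}

The known solutions of Problem~\ref{prob:main} concern particular arrangements of subspaces. Brickell \cite{brickell1989} and Tassa \cite{tassa2007} treated hierarchical threshold structures, where the $V_i$ form a chain. Ball, Padr\'o, Weiner and Xing \cite{ball2013} solved the case $m=2$. Chen, Tang and Lin treated compartmented structures \cite{chen2019} and all ideal hierarchical structures \cite{chen2022}, and uniform multipartite structures were treated in \cite{chen2024}. Padr\'o \cite{padro2023} recast the hierarchical constructions as representations of lattice path matroids.

Several of these works follow a common plan. The entries of the matrix are polynomials in one variable, each relevant minor is shown to be a nonzero polynomial of small degree, and the variable is replaced by an element of larger degree over the base field. The proof that the minors are nonzero uses the special shape of the arrangement. In \cite{padro2023}, for example, the $V_i$ are spanned by intervals of coordinates and the proof rests on the rearrangement inequality. General arrangements have no such shape. Three subspaces need not be coordinate subspaces in any basis, and four subspaces can depend on continuous parameters.

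\subsection{Related Work on Deterministic Matroid Representation}

When every part is a single element, Problem~\ref{prob:main}, in the slightly more general form of Section~\ref{sec:matroids}, contains the problem of representing transversal matroids. Misra, Panolan, Ramanujan and Saurabh \cite{misra2020} solved the latter in time $\binom{n}{k}n^{O(1)}$. Methods based on isolating weights lead to bounds of the form $n^{O(\log n)}$, see \cite{gurjar2017,lokshtanov2018quasi} and the recent work \cite{chatterjee2026}. Some algorithms that use such representations have been derandomized \cite{koana2026}, but we know of no deterministic polynomial-time construction of the representations themselves.

A single generic linear map can be derandomized in polynomial time, as in the rank extractors of Gabizon and Raz \cite{gabizon2008} and the truncation algorithm of \cite{lokshtanov2018trunc}. One could apply such a tool to one part after another and extend the field each time, as is done for the sources of a network in \cite{dikaliotis2011}. We have not seen this carried out for Problem~\ref{prob:main}. The extension degrees would multiply, so the number of bits of a field element would be exponential in $m$.

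\subsection{Our Contribution}

Call $(|X\cap E_1|,\dots,|X\cap E_m|)$ the \emph{type} of $X$, and let $T\leq(k+1)^{m-1}$ be the number of types of bases. Our main result, Theorem~\ref{thm:main}, is a deterministic algorithm for Problem~\ref{prob:main} that makes no assumption on the subspaces. Over a fixed finite field, it runs in time polynomial in $n$ and $T$, and its field elements have
\begin{align*}
O\big(k^2\log(nT)\big)=O\big(k^2(\log n+m\log(k+1))\big)
\end{align*}
bits. Thus it solves Problem~\ref{prob:main} for every fixed number of parts, and the number of bits is at most linear in $m$. Table~\ref{tab:compare} compares it with earlier constructions.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l|l}
Reference & Matroids & Running time & Bits per field element\\
\hline
\cite{tassa2007} & nested & $n^{O(1)}$ & $O(k^2\log n)$\\
\cite{ball2013} & $m=2$ & $n^{O(1)}$ & $O(k^2\log n)$\\
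\cite{chen2022,padro2023} & lattice path & $n^{O(1)}$ & $O(mk^2\log n)$\\
\cite{farras2012}, checking all bases & all representable & $\binom{n}{k}^{O(1)}n^{O(1)}$ & $O(k\log n)$\\
Theorem~\ref{thm:main} & all representable & $(nT)^{O(1)}\leq n^{O(1)}(k+1)^{O(m)}$ & $O(k^2\log(nT))$
\end{tabular}
\caption{Deterministic representations of $m$-partite matroids of rank $k$ on $n$ elements.}
\label{tab:compare}
\end{table}

The algorithm has two steps. It first chooses a sequence of vectors in each $V_i$, such that for each type of a basis the initial segments of the corresponding lengths are jointly independent. This is one condition per type. It then places the elements of $E_i$ on the polynomial curve whose coefficients are the $i$-th sequence, and multiplies the curve parameters of all parts by one common element $\theta$. To lowest order in $\theta$, all sets of the same type have the same determinant up to Vandermonde factors. Hence one condition accounts for exponentially many sets, and one field extension serves all parts.

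Each step uses a known technique. The first is the simultaneous completion argument from multicast network coding \cite{jaggi2005,harvey2005}; see also \cite{misra2020}. The second is the extreme-term argument of \cite{gabizon2008}, within the plan of \cite{brickell1989,ball2013,padro2023} described above. What we add is the reduction from sets to types that joins them.

Two limitations should be stated. If $m$ grows with $n$, then $T$ may be superpolynomial, so we do not obtain a polynomial-time algorithm for all transversal matroids. Also, for fixed $m$, our field elements are longer by a factor of order $k$ than those that are known to exist.

Section~\ref{sec:prelim} collects the definitions and the results that we quote. Section~\ref{sec:construction} gives the construction and derives the main result from a claim about the first step. Section~\ref{sec:application} contains the applications and an example, and Section~\ref{sec:claim} proves the claim. The appendices deal with the enumeration of types and with prime fields.

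\section{Preliminaries}
\label{sec:prelim}

\subsection{Notations}

We write $[m]=\{1,\dots,m\}$ and $\mathbb{N}_0=\{0,1,2,\dots\}$. Logarithms are binary, and $0^0=1$. Elements of $\F^k$, where $k\geq1$, are column vectors. A subspace that is part of an input is given by a basis. If $V\subseteq\F^k$ is a subspace and $\K$ is an extension of $\F$, then $\K V$ is the $\K$-span of $V$ in $\K^k$. It has the same dimension as $V$. For a matrix $\bB$, the submatrix with row set $R$ and column set $J$ is $\bB[R,J]$.

The ground set $E$ is the disjoint union of nonempty parts $E_1,\dots,E_m$ of sizes $n_1,\dots,n_m$, and $n=|E|$. A \emph{type} is a vector $\bs=(s_1,\dots,s_m)\in\mathbb{N}_0^m$, and $|\bs|=\sum_is_i$. For $X\subseteq E$ we put $X_i=X\cap E_i$ and $\type(X)=(|X_1|,\dots,|X_m|)$.

\subsection{Multipartite Matroids}
\label{sec:matroids}

We use the standard terminology of matroids \cite{oxley2011}. A \emph{representation} over $\K$ of a matroid on $E$ is a family $(\bv_x)_{x\in E}$ of vectors over $\K$ such that $X\subseteq E$ is independent if and only if $(\bv_x)_{x\in X}$ is linearly independent. Fix subspaces $V_1,\dots,V_m\subseteq\F^k$.

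\begin{definition}[Admissible Types]
A type $\bs$ is \emph{admissible} if
\begin{align}
\label{eq:admissible}
\sum_{i\in I}s_i\leq\dim\sum_{i\in I}V_i\ ,\quad\forall I\subseteq[m]\ .
\end{align}
\end{definition}

\begin{proposition}[{\cite{farras2012}, see also \cite[Sections 2.2 and 2.4]{padro2023}}]
\label{prop:induced}
The subsets of $E$ of admissible type are the independent sets of an $m$-partite matroid, which we denote by $\cM(V_1,\dots,V_m)$. Every $m$-partite matroid on $E$ that satisfies \eqref{eq:polymatroid} is equal to $\cM(V_1,\dots,V_m)$.
\end{proposition}

It therefore suffices to represent $\cM=\cM(V_1,\dots,V_m)$, and we do so for arbitrary subspaces and part sizes. From now on $k$ is the dimension of the ambient space. The rank of $\cM$ is at most $k$, and it equals $k$ in the setting of Problem~\ref{prob:main}. Let $\cB$ be the set of types of the bases of $\cM$, and let $T=|\cB|$. All types in $\cB$ have the same sum, which is at most $k$. Hence
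\begin{align}
\label{eq:T}
T\leq\min\{(k+1)^{m-1},\ m^k\}\ .
\end{align}

Sets that are dependent in $\cM$ need no attention, as long as every vector is taken from the right subspace.

\begin{lemma}
\label{lem:necessary}
Let $\K$ be an extension of $\F$, and let $\bv_x\in\K V_i$ for all $i\in[m]$ and $x\in E_i$. If $(\bv_x)_{x\in X}$ is linearly independent, then $X$ is independent in $\cM$. Consequently, for every $X\subseteq E$, the span of $(\bv_x)_{x\in X}$ has dimension at most $\rank_{\cM}(X)$.
\end{lemma}
\begin{IEEEproof}
For $I\subseteq[m]$, the vectors indexed by $\bigcup_{i\in I}X_i$ are independent and lie in $\K(\sum_{i\in I}V_i)$. This gives \eqref{eq:admissible} for $\type(X)$. For the second statement, apply the first to a maximal linearly independent subfamily.
\end{IEEEproof}

\subsection{Algorithmic Tools}

For a single set, the converse of Lemma~\ref{lem:necessary} is Rado's extension of Hall's theorem. Its algorithmic form is a special case of matroid intersection.

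\begin{lemma}[Rado \cite{rado1942}, Edmonds \cite{edmonds1970}]
\label{lem:rado}
Let $S_1,\dots,S_l$ be finite subsets of $\F^k$. There are linearly independent vectors $\bw_1\in S_1,\dots,\bw_l\in S_l$ if and only if, for every $L\subseteq[l]$, the set $\bigcup_{j\in L}S_j$ spans a space of dimension at least $|L|$. One can decide this, and find such vectors when they exist, with a number of operations in $\F$ that is polynomial in $k$, $l$ and $\sum_j|S_j|$.
\end{lemma}

Apply Lemma~\ref{lem:rado} to the family that contains $s_i$ copies of the given basis of $V_i$, for each $i$. Its condition then becomes \eqref{eq:admissible}. In particular, admissibility can be tested in polynomial time. This yields the next lemma, which is proved in Appendix~\ref{app:enumerate}.

\begin{lemma}
\label{lem:enumerate}
The set $\cB$ can be listed with a number of operations in $\F$ that is polynomial in $n$, $k$ and $T$.
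\end{lemma}

A finite field is given by irreducible polynomials that define it over its prime field. Extensions are constructed as follows.

\begin{lemma}[Shoup \cite{shoup1990}]
\label{lem:shoup}
Given a finite field $\F_q$ of characteristic $p$ and an integer $D\geq1$, an irreducible polynomial of degree $D$ over $\F_q$ can be found deterministically in time polynomial in $p$, $\log q$ and $D$.
\end{lemma}

\section{Representations from Subspace Arrangements}
\label{sec:construction}

Let $\cT$ be a nonempty set of admissible types. We will construct vectors such that every set whose type lies in $\cT$ is independent. The choice $\cT=\cB$ gives a representation of $\cM$, and a different choice is useful in Section~\ref{sec:application}. Put
\begin{align}
\label{eq:rho}
\rho_i=\max_{\bs\in\cT}s_i\ ,\qquad\Delta=\max_{\bs\in\cT}\sum_{i=1}^ms_i(\rho_i-s_i)\ .
\end{align}
By \eqref{eq:admissible}, we have $\rho_i\leq k$ and $|\bs|\leq k$. A term with $s_i\geq1$ is at most $s_i(k-1)$, so
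\begin{align}
\label{eq:Delta}
\Delta\leq k(k-1)\ .
\end{align}
A \emph{slot} is a pair $(i,e)$ with $i\in[m]$ and $0\leq e<\rho_i$. Let $\Sigma$ be the set of slots, in lexicographic order. The \emph{initial slots} of a type $\bs\in\cT$ are
\begin{align*}
J(\bs)=\{(i,e)\ :\ i\in[m],\ 0\leq e<s_i\}\subseteq\Sigma\ .
\end{align*}
The first step of the construction is provided by the following claim, which is proved in Section~\ref{sec:claim}.

\begin{claim}
\label{claim}
If $|\F|>|\cT|$, then there are vectors $\bb_{i,e}\in V_i$, for $(i,e)\in\Sigma$, such that
\begin{align}
\label{eq:initial}
(\bb_{i,e})_{(i,e)\in J(\bs)}\ \text{ is linearly independent for every }\bs\in\cT\ .
\end{align}
They can be found with a number of operations in $\F$ that is polynomial in $k$, $m$ and $|\cT|$.
\end{claim}

For the second step, choose scalars $\alpha_x$, $x\in E$, that are distinct within each part. With an indeterminate $t$, define
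\begin{align}
\label{eq:vector}
\bv_x(t)=\sum_{e=0}^{\rho_i-1}(t\alpha_x)^e\,\bb_{i,e}\ ,\qquad i\in[m],\ x\in E_i\ .
\end{align}
Order $E$ so that $E_1$ comes first, then $E_2$, and so on, and let $\bG(t)$ be the $k\times n$ matrix with columns $\bv_x(t)$. Let $\bB$ be the $k\times|\Sigma|$ matrix with columns $\bb_{i,e}$. The next lemma is an identity of polynomials. We state it over a ring, since Appendix~\ref{app:prime} uses it over $\Z$.

\begin{lemma}[Lowest Term of a Minor]
\label{lem:lowest}
Let the $\alpha_x$ and the entries of $\bB$ lie in a commutative ring $A$. Let $X\subseteq E$ have type $\bs\in\cT$, and let $R\subseteq[k]$ have size $|\bs|$. Then
\begin{align*}
\det\bG(t)[R,X]=t^{\omega}Q(t)\ ,\qquad\omega=\sum_{i=1}^m\binom{s_i}{2}\ ,
\end{align*}
where $Q\in A[t]$ has degree at most $\Delta$ and
\begin{align}
\label{eq:constant}
Q(0)=\det\bB[R,J(\bs)]\cdot\prod_{i=1}^m\ \prod_{\substack{x,y\in X_i\\x<y}}(\alpha_y-\alpha_x)\ .
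\end{align}
\end{lemma}
\begin{IEEEproof}
Let $\bLambda(t)$ be the diagonal matrix indexed by $\Sigma$ whose entry at $(i,e)$ is $t^e$. Let $\bC$ be the $\Sigma\times E$ matrix whose entry in row $(i,e)$ and column $x$ is $\alpha_x^e$ if $x\in E_i$, and is zero otherwise. Then \eqref{eq:vector} says that $\bG(t)=\bB\bLambda(t)\bC$. By the Cauchy--Binet formula,
\begin{align}
\label{eq:cb}
\det\bG(t)[R,X]=\sum_{\substack{J\subseteq\Sigma\\|J|=|\bs|}}t^{\omega(J)}\det\bB[R,J]\,\det\bC[J,X]\ ,\qquad\omega(J)=\sum_{(i,e)\in J}e\ .
\end{align}
Write $J_i=\{e:(i,e)\in J\}$. If the sizes $|J_i|$ are not all equal to $s_i$, then $|J_i|<s_i$ for some $i$. The $s_i$ columns of $\bC[J,X]$ indexed by $X_i$ are then supported on fewer than $s_i$ rows, and $\det\bC[J,X]=0$.

So only sets $J$ with $|J_i|=s_i$ for all $i$ contribute to \eqref{eq:cb}. Each $J_i$ then consists of $s_i$ distinct integers from $\{0,\dots,\rho_i-1\}$, and therefore
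\begin{align*}
\binom{s_i}{2}\ \leq\ \sum_{e\in J_i}e\ \leq\ \binom{s_i}{2}+s_i(\rho_i-s_i)\ .
\end{align*}
The first inequality is an equality only for $J_i=\{0,\dots,s_i-1\}$. Summing over $i$ gives $\omega\leq\omega(J)\leq\omega+\Delta$, and $\omega(J)=\omega$ only for $J=J(\bs)$. This proves the factorization and the degree bound. Finally, $\bC[J(\bs),X]$ is block diagonal, and its $i$-th block is the Vandermonde matrix of $(\alpha_x)_{x\in X_i}$. This gives \eqref{eq:constant}.
\end{IEEEproof}

The first factor in \eqref{eq:constant} depends on $X$ only through its type, and the second factor does not involve the subspaces. The two factors can therefore be made nonzero separately.

\begin{theorem}
\label{thm:types}
Let $V_1,\dots,V_m\subseteq\F_q^k$, and let $\cT$ be a nonempty set of admissible types. Assume that $q>|\cT|$ and $q\geq\max_in_i$. Choose the $\bb_{i,e}$ as in Claim~\ref{claim}, and choose $\alpha_x\in\F_q$ distinct within each part. Let $\theta\neq0$ have degree $D>\Delta$ over $\F_q$, and let $\K=\F_q(\theta)$. Then the vectors $\bv_x=\bv_x(\theta)$ satisfy $\bv_x\in\K V_i$ for $x\in E_i$, and $(\bv_x)_{x\in X}$ is linearly independent for every $X\subseteq E$ with $\type(X)\in\cT$.
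\end{theorem}
\begin{IEEEproof}
The first statement is clear from \eqref{eq:vector}. Let $X$ have type $\bs\in\cT$. By \eqref{eq:initial}, there is a set $R$ of $|\bs|$ rows with $\det\bB[R,J(\bs)]\neq0$. The polynomial $Q\in\F_q[t]$ of Lemma~\ref{lem:lowest} then has $Q(0)\neq0$ and degree less than $D$. Hence $Q(\theta)\neq0$, and $\det\bG(\theta)[R,X]=\theta^{\omega}Q(\theta)\neq0$.
\end{IEEEproof}

We can now state the main result. Recall that $T$ is the number of types of bases.

\begin{theorem}
\label{thm:main}
There is a deterministic algorithm with the following specification. Its input consists of a finite field $\F_{q_0}$ of characteristic $p$, subspaces $V_1,\dots,V_m\subseteq\F_{q_0}^k$, and part sizes $n_1,\dots,n_m$. Its output is a representation of $\cM(V_1,\dots,V_m)$ over an extension $\K$ of $\F_{q_0}$ with
\begin{align*}
|\K|\leq\big(q_0\cdot\max\{n,T\}\big)^{k^2}\ .
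\end{align*}
Its running time is bounded by a polynomial in $n$, $k$, $T$, $p$ and $\log q_0$, and this polynomial does not depend on $m$.
\end{theorem}
\begin{IEEEproof}
List $\cT=\cB$ by Lemma~\ref{lem:enumerate}. Let $q$ be the smallest power of $q_0$ that exceeds $\max\{n,|\cT|\}$, so that $q\leq q_0\max\{n,|\cT|\}$. Construct $\F_q$ by Lemma~\ref{lem:shoup}, and replace each $V_i$ by $\F_qV_i$. This does not change the admissible types. Let $D=\Delta+1$, which is at most $k^2$ by \eqref{eq:Delta}. If $D=1$, take $\K=\F_q$ and $\theta=1$. Otherwise, find an irreducible $f\in\F_q[t]$ of degree $D$ by Lemma~\ref{lem:shoup}, and let $\theta$ be the class of $t$ in $\K=\F_q[t]/(f)$. Compute the $\bb_{i,e}$ by Claim~\ref{claim}, and output the vectors $\bv_x$ of Theorem~\ref{thm:types}. Every step takes time polynomial in the stated parameters, and $|\K|=q^D$ satisfies the bound.

By Theorem~\ref{thm:types}, the vectors indexed by any basis of $\cM$ are linearly independent. Every independent set of $\cM$ is contained in a basis, so its vectors are linearly independent too. By Lemma~\ref{lem:necessary}, the vectors indexed by a dependent set of $\cM$ are linearly dependent.
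\end{IEEEproof}

Combining Theorem~\ref{thm:main} with Proposition~\ref{prop:induced} and \eqref{eq:T} gives the answer to Problem~\ref{prob:main}.

\begin{corollary}
\label{cor:fixed}
Fix a finite field $\F$. Given an $m$-partite matroid of rank $k$ on $n$ elements by its part sizes and by subspaces of $\F^k$ that satisfy \eqref{eq:polymatroid}, a representation can be computed deterministically in time $n^{O(1)}(k+1)^{O(m)}$. It is defined over an extension of $\F$ whose elements have $O(k^2(\log n+m\log(k+1)))$ bits.
\end{corollary}

\begin{remark}
The construction connects two familiar ones.
\begin{enumerate}
\item If $m=1$, there is a single type, and $\bG(\theta)$ generates a Reed--Solomon code with evaluation points $\theta\alpha_x$.
\item If $m=n$, then $\Delta=0$ and $T$ is the number of bases. The second step is not needed, and we obtain a representation over any extension with more than $T$ elements by treating all bases at once, in the manner of \cite{misra2020}.
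\end{enumerate}
\end{remark}

\begin{remark}
The output comes with a certificate of correctness. It is enough to check that $\bb_{i,e}\in V_i$, that the $T$ conditions in \eqref{eq:initial} hold, that the $\alpha_x$ are distinct within each part, and that $f$ is irreducible. Moreover, if $n_i\geq\dim V_i$ for all $i$, then $\cB$ does not depend on the part sizes. A new element can then be added to $E_i$ by giving it a scalar of $\F_q$ that is not yet used in $E_i$. The other vectors stay the same.
\end{remark}

Cryptographic protocols often prescribe a large prime field. If the subspaces are defined over $\Q$, then a small prime can take the role of $\theta$. The following theorem is proved in Appendix~\ref{app:prime}.

\begin{theorem}
\label{thm:prime}
Let $V_1,\dots,V_m\subseteq\Q^k$ be given by bases whose entries are integers of absolute value at most $H$, where $H\geq2$. In deterministic time polynomial in $n$, $k$, $T$ and $\log H$, one can compute a matrix $\bG\in\Z^{k\times n}$ and an integer $P$ with
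\begin{align*}
\log P=O\big(k^2\log(2nkT\log H)+k\log H\big)
\end{align*}
such that the columns of $\bG$ represent $\cM(V_1,\dots,V_m)$ over $\Q$, and over $\F_p$ for every prime $p>P$.
\end{theorem}

\section{Application to Secret Sharing and Erasure Coding}
\label{sec:application}

Let $\cM$ be a matroid on $E$ and let $d\in E$ be an element that is not a loop. We call $d$ the \emph{dealer} and the other elements the \emph{players}. A set $X$ of players is \emph{qualified} if $\rank_{\cM}(X\cup\{d\})=\rank_{\cM}(X)$. The family of qualified sets is the \emph{port} of $\cM$ at $d$. Every access structure that has an ideal scheme is a matroid port \cite{brickell1991}.

Vectors $\bv_x\in\K^k$ with $\bv_d\neq\bzero$ define Brickell's scheme \cite{brickell1989}. To share a secret $z\in\K$, the dealer draws $\by\in\K^k$ uniformly subject to $\by^{\top}\bv_d=z$, and gives $\by^{\top}\bv_x$ to player $x$. A set of players can recover $z$ if its vectors span $\bv_d$, and otherwise its shares are independent of $z$. Each share has the size of the secret, so the scheme is ideal. If the vectors represent $\cM$, then its access structure is the port of $\cM$ at $d$. Hence Corollary~\ref{cor:fixed} gives ideal linear schemes for all ports of representable matroids with a fixed number of parts, in deterministic polynomial time from the subspaces.

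\subsection{Example of a Tripartite Scheme}

The following small example shows the two steps. It is not meant to minimize the field. Let $m=3$, $k=4$ and $n_1,n_2,n_3\geq3$. Identify $\F_q^4$ with $\F_q^2\times\F_q^2$, and take
\begin{align*}
V_1=\{(\bu,\bzero)\}\ ,\qquad V_2=\{(\bzero,\bu)\}\ ,\qquad V_3=\{(\bu,\bu)\}\ ,
\end{align*}
where $\bu$ ranges over $\F_q^2$. Any two of these subspaces are complementary, so there is no basis in which all three are coordinate subspaces. The types of bases are the permutations of $(2,2,0)$ and of $(2,1,1)$. Thus $T=6$, $\rho_i=2$ and $\Delta=2$. If the dealer belongs to $E_1$, then a set of players of type $\bs$ is qualified if and only if
\begin{align*}
s_1\geq2\qquad\text{or}\qquad\min\{s_1,2\}+\min\{s_2,2\}+\min\{s_3,2\}\geq4\ .
\end{align*}

We describe a vector of $V_i$ by its parameter $\bu$. Consider a basis of one of the three subspaces together with one vector from each of the other two. By passing to the quotient by the first subspace, we see that these four vectors are independent if and only if the parameters of the last two are independent. So \eqref{eq:initial} holds, over any field, for the parameters
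\begin{align*}
\bb_{1,0}:(1,0),\quad\bb_{1,1}:(0,1),\qquad
\bb_{2,0}:(0,1),\quad\bb_{2,1}:(1,0),\qquad
\bb_{3,0}:(1,1),\quad\bb_{3,1}:(0,1)\ .
\end{align*}
By \eqref{eq:vector}, elements of $E_1$, $E_2$ and $E_3$ with scalars $\alpha$, $\beta$ and $\gamma$ receive the parameters $(1,\theta\alpha)$, $(\theta\beta,1)$ and $(1,1+\theta\gamma)$. The determinants of the three pairs are
\begin{align*}
1-\alpha\beta\theta^2\ ,\qquad1+(\gamma-\alpha)\theta\ ,\qquad-1+\beta\theta+\beta\gamma\theta^2\ .
\end{align*}
Their constant terms are nonzero for all $\alpha,\beta,\gamma$. Hence any $\theta$ of degree $3$ over $\F_q$, where $q\geq\max_in_i$, gives an ideal scheme over $\F_{q^3}$.

\subsection{The General Scheme}

A multipartite access structure can be described by listing types of sets of players. We show that a scheme can be built in time polynomial in the length of this description, for any number of parts. Let the dealer form a part of its own, say $E_m=\{d\}$ with $V_m\neq\{\bzero\}$. Let $\cQ$ be the set of types of the minimal qualified sets, and let $\cU$ be the set of types of the maximal unqualified sets.

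\begin{theorem}
\label{thm:sharing}
Let $V_1,\dots,V_m\subseteq\F_{q_0}^k$, the part sizes and the lists $\cQ$ and $\cU$ be given, and put $L=|\cQ|+|\cU|$. An ideal linear scheme for the port of $\cM(V_1,\dots,V_m)$ at $d$ can be computed deterministically in time polynomial in $n$, $k$, $L$, $\log q_0$ and the characteristic. The secret and the shares lie in a field with at most $(q_0\max\{n,L\})^{k^2}$ elements.
\end{theorem}
\begin{IEEEproof}
A basis of a qualified set is qualified. Hence minimal qualified sets are independent, and the types in $\cQ$ are admissible. For each $\bu\in\cU$, take a set of type $\bu$, compute a basis of it greedily, and let $\bs(\bu)$ be the type of this basis. Independence depends only on types. So in every set $X$ of type $\bu$, every subset $X'$ of type $\bs(\bu)$ is a basis of $X$. Since $X$ is unqualified, $X'\cup\{d\}$ is independent. Its type $\bs^+(\bu)=\bs(\bu)+(0,\dots,0,1)$ is therefore admissible.

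Run the algorithm from the proof of Theorem~\ref{thm:main} with
\begin{align*}
\cT=\cQ\cup\{\bs^+(\bu):\bu\in\cU\}
\end{align*}
in place of $\cB$. As $|\cT|\leq L$, the running time and the field size are as stated. It remains to check the access structure of the resulting vectors.

Let $X$ be a minimal qualified set. Its vectors are independent by Theorem~\ref{thm:types}, while those of $X\cup\{d\}$ are dependent by Lemma~\ref{lem:necessary}. So the vectors of $X$ span $\bv_d$, and the same holds for every superset of $X$.

Let $X$ be a maximal unqualified set of type $\bu$, and let $X'\subseteq X$ have type $\bs(\bu)$. The vectors of $X'\cup\{d\}$ are independent by Theorem~\ref{thm:types}. By Lemma~\ref{lem:necessary}, the vectors of $X$ span a space of dimension at most $|X'|$, which must be the span of the vectors of $X'$. So they do not span $\bv_d$, and the same holds for every subset of $X$. In particular $\bv_d\neq\bzero$.
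\end{IEEEproof}

\subsection{Maximally Recoverable Codes}

Let $\bZ\in\{0,1\}^{k\times n}$. A $k\times n$ parity-check matrix \emph{obeys} the mask $\bZ$ if it is zero wherever $\bZ$ is zero. Its code corrects a set of erasures if and only if the corresponding columns are linearly independent. The code is \emph{maximally recoverable} \cite{gopalan2014} if it corrects every set of erasures that is corrected by some code, over any field, whose parity-check matrix obeys $\bZ$. Such a code has in particular the largest minimum distance that the mask allows, a quantity studied in \cite{han2026}.

\begin{corollary}
\label{cor:mr}
Let $\bZ\in\{0,1\}^{k\times n}$ have $m$ distinct columns, and let $T_0=\min\{(k+1)^{m-1},m^k\}$. A parity-check matrix of a maximally recoverable code for $\bZ$ can be computed deterministically in time polynomial in $n$, $k$ and $T_0$, over a field of characteristic two with at most $(2\max\{n,T_0\})^{k^2}$ elements.
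\end{corollary}
\begin{IEEEproof}
Let the parts be the classes of equal columns, and let $V_i$ be the coordinate subspace given by the support of the $i$-th class. The admissible types are the same over all fields. By Lemma~\ref{lem:necessary}, a set of erasures that some code corrects has admissible type. The matrix that Theorem~\ref{thm:main} produces for $q_0=2$ obeys $\bZ$, and its columns are independent on every set of admissible type. The bounds follow from \eqref{eq:T}.
\end{IEEEproof}

For example, suppose that every parity check is either global or supported on one of $g$ local groups. The groups may overlap arbitrarily and may carry any number of checks. Then $m\leq2^g$, and the construction takes polynomial time for every fixed $g$.

\section{Proof of Claim 1}
\label{sec:claim}

\subsection{Problem Setup}

Lemma~\ref{lem:rado} gives independent vectors for each type separately. We have to make these choices agree on the slots that the types share. As in the construction of multicast codes in \cite{jaggi2005}, we do this one slot at a time.

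A \emph{witness} for $\bs\in\cT$ is a linearly independent family $(\bw_{i,e})_{(i,e)\in J(\bs)}$ with $\bw_{i,e}\in V_i$. We use three properties.

\begin{enumerate}[label={\bfseries P\arabic*}]
\item\label{p:exist}
\emph{Every $\bs\in\cT$ has a witness, which can be found with a number of operations that is polynomial in $k$ and $m$. Its vectors can be taken from the given bases of the $V_i$.}

This is Lemma~\ref{lem:rado}, applied to $s_i$ copies of the basis of $V_i$ for each $i$.

\item\label{p:exchange}
\emph{Let $(\bw_j)_{j\in J(\bs)}$ be a witness, let $\sigma=(i,e)\in J(\bs)$, and let $U$ be the span of the $\bw_j$ with $j\neq\sigma$. Then $\bw_\sigma\in V_i\setminus U$, and replacing $\bw_\sigma$ by any vector of $V_i\setminus U$ gives a witness.}

This is immediate from the definition of linear independence.

\item\label{p:avoid}
\emph{Let $V,U_1,\dots,U_N$ be subspaces of $\F^k$, where $1\leq N<|\F|$, and let vectors $\bw_l\in V\setminus U_l$ be given for $l\in[N]$. Then a vector of $V\setminus(U_1\cup\dots\cup U_N)$ can be found with a number of operations that is polynomial in $k$ and $N$.}

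Start with $\bb=\bw_1$. Suppose that $\bb\in V$ lies outside $U_1,\dots,U_{l-1}$. If $\bb\notin U_l$, keep it. Otherwise consider the vectors $\bb+\lambda\bw_l\in V$ for $\lambda\in\F$. Such a vector lies in $U_l$ only for $\lambda=0$. For $h<l$, it lies in $U_h$ for at most one $\lambda$, because two such values would give $\bw_l\in U_h$ and then $\bb\in U_h$. So at most $l\leq N$ values of $\lambda$ are excluded. Trying $N+1$ distinct values gives a vector outside $U_1,\dots,U_l$, which replaces $\bb$. In total, $O(N^3)$ tests of membership in a subspace are needed.
\end{enumerate}

\subsection{Main Result}

The following statement contains Claim~\ref{claim} as the case $\Sigma'=\Sigma$.

\begin{proposition}
\label{prop:merge}
Let $|\F|>|\cT|$ and $\Sigma'\subseteq\Sigma$. There are vectors $\bb_{i,e}\in V_i$ for $(i,e)\in\Sigma'$, and a witness $(\bw^{\bs}_j)_{j\in J(\bs)}$ for each $\bs\in\cT$, such that
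\begin{align}
\label{eq:agree}
\bw^{\bs}_j=\bb_j\ ,\quad\forall\bs\in\cT,\ \forall j\in\Sigma'\cap J(\bs)\ .
\end{align}
They can be found with a number of operations in $\F$ that is polynomial in $k$, $m$ and $|\cT|$.
\end{proposition}
\begin{IEEEproof}
We use induction on $|\Sigma'|$. For $\Sigma'=\varnothing$, take the witnesses from \ref{p:exist}.

Suppose that \eqref{eq:agree} holds for $\Sigma'$, and let $\sigma=(i,e)\in\Sigma\setminus\Sigma'$. Let $\cT_\sigma$ be the set of all $\bs\in\cT$ with $\sigma\in J(\bs)$. It is nonempty by the definition of $\rho_i$ in \eqref{eq:rho}. For $\bs\in\cT_\sigma$, let $U_{\bs}$ be the span of the vectors $\bw^{\bs}_j$ with $j\in J(\bs)\setminus\{\sigma\}$. By \ref{p:exchange}, we have $\bw^{\bs}_\sigma\in V_i\setminus U_{\bs}$. Since $|\cT_\sigma|<|\F|$, property \ref{p:avoid} gives a vector
\begin{align*}
\bb_\sigma\in V_i\setminus\bigcup_{\bs\in\cT_\sigma}U_{\bs}\ .
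\end{align*}
Replace $\bw^{\bs}_\sigma$ by $\bb_\sigma$ for every $\bs\in\cT_\sigma$. By \ref{p:exchange}, all families remain witnesses. No other slot has changed, so \eqref{eq:agree} now holds for $\Sigma'\cup\{\sigma\}$.

The procedure uses \ref{p:exist} once per type and \ref{p:avoid} once per slot, and there are at most $mk$ slots.
\end{IEEEproof}

For $\Sigma'=\Sigma$, equation \eqref{eq:agree} says that $(\bb_j)_{j\in J(\bs)}$ is a witness for every $\bs\in\cT$. This is \eqref{eq:initial}, and Claim~\ref{claim} is proved.

\section{Conclusion and Outlook}

We have shown that representing a multipartite matroid requires only one independence condition for each type of basis, together with one field extension of degree at most $k^2$. This gives a deterministic solution of the problem of Farr\`as, Mart\'i-Farr\'e and Padr\'o for every arrangement of a fixed number of subspaces. It yields ideal secret sharing schemes and maximally recoverable codes whose correctness can be checked within the same time bound.

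Two questions remain. The first is whether field elements of $O(k\log n)$ bits can be reached in polynomial time for fixed $m$. The second is whether Claim~\ref{claim} can be made effective without listing the types. A running time of the form $f(m)n^{O(1)}$ would be a natural next step. A running time polynomial in $n$ and $k$ alone would give deterministic representations of all transversal matroids.

\appendices

\section{Enumeration of the Types of Bases}
\label{app:enumerate}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:enumerate}]
By Lemma~\ref{lem:rado}, independence in $\cM$ can be tested with polynomially many operations. So one basis, and with it the rank $r$ of $\cM$, can be found greedily. A type $\bs$ belongs to $\cB$ if and only if it is admissible, $|\bs|=r$, and $s_i\leq n_i$ for all $i$. Hence membership in $\cB$ can be tested with polynomially many operations.

Call two types \emph{adjacent} if one is obtained from the other by increasing one entry by $1$ and decreasing another entry by $1$. By the exchange axiom, any two bases are joined by a sequence of bases in which each step exchanges one element. Consecutive bases in this sequence have equal or adjacent types. So $\cB$ is connected under adjacency. Each type has fewer than $m^2$ neighbors, and a breadth-first search lists $\cB$ with at most $m^2T$ membership tests.
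\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:prime}}
\label{app:prime}

Let $\bA_i$ be the integer matrix whose columns are the given basis of $V_i$. Working over $\Q$, list $\cT=\cB$ by Lemma~\ref{lem:enumerate}. For each $\bs\in\cB$, use \ref{p:exist} to find a witness that consists of columns of the $\bA_i$. These steps only need rank computations on columns of the input, so their bit complexity is polynomial. Let $\delta_{\bs}$ be a nonzero maximal minor of the witness for $\bs$. Then $|\delta_{\bs}|\leq(kH)^k$, so $\delta_{\bs}$ has at most $k\log(kH)$ prime divisors.

Let $\pi$ be the smallest prime that exceeds $\max\{n,T\}$ and divides none of the $\delta_{\bs}$. At most $\max\{n,T\}+Tk\log(kH)$ primes are excluded. By Chebyshev's estimate, $\pi$ is bounded by a polynomial in $n$, $k$, $T$ and $\log H$, and it can be found by trial division.

Let $\overline{V}_i\subseteq\F_\pi^k$ be the column space of $\bA_i$ modulo $\pi$. Each witness remains independent modulo $\pi$, so every $\bs\in\cB$ is admissible for $\overline{V}_1,\dots,\overline{V}_m$. Since $\pi>T$, Claim~\ref{claim} gives vectors in the $\overline{V}_i$ that satisfy \eqref{eq:initial} over $\F_\pi$. Lift them to integer vectors
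\begin{align*}
\bb_{i,e}=\bA_i\bc_{i,e}\in V_i\ ,
\end{align*}
where the entries of $\bc_{i,e}$ lie in $\{0,\dots,\pi-1\}$. Give the elements of $E_i$ the scalars $\alpha_x=0,1,\dots,n_i-1$. They are distinct modulo $\pi$. We output
\begin{align*}
\bG=\bG(\pi)\ ,\qquad P=\big(k^3H\pi^{2k}\big)^k\ .
\end{align*}
The bound on $\log P$ follows from the bound on $\pi$.

Let $X$ be a basis of $\cM$, of type $\bs$. Choose $R$ such that $\det\bB[R,J(\bs)]$ is not divisible by $\pi$. Lemma~\ref{lem:lowest} over $\Z$ gives $\det\bG[R,X]=\pi^{\omega}Q(\pi)$, and by \eqref{eq:constant},
\begin{align*}
Q(\pi)\equiv Q(0)\not\equiv0\pmod{\pi}\ .
\end{align*}
So $\det\bG[R,X]$ is a nonzero integer. Together with Lemma~\ref{lem:necessary}, this shows that $\bG$ represents $\cM$ over $\Q$.

The entries of $\bb_{i,e}$ have absolute value at most $k\pi H$. The sum in \eqref{eq:vector} has at most $k$ terms, and $(\pi\alpha_x)^e\leq\pi^{2k-2}$ in each of them. Hence the entries of $\bG$ have absolute value at most $k^2H\pi^{2k}$, and every minor of $\bG$ has absolute value at most $P$. For a prime $p>P$, a minor of $\bG$ therefore vanishes modulo $p$ if and only if it vanishes in $\Z$. Thus $\bG$ represents the same matroid over $\F_p$ as over $\Q$. \hfill$\blacksquare$

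\end{document}
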